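\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\wti}{\widetilde}
\newcommand{\what}{\widehat}
\newcommand{\ol}{\overline}

\begin{document}

\title{The Thurston seminorm of regular covers of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boileau and Friedl that the Thurston seminorms of finite covers distinguish graph manifolds from all other aspherical 3-manifolds. The proof avoids virtual fibering, and it shows that regular covers can replace subregular ones.
\end{abstract}

\keywords{3-manifolds, Thurston norm, finite covers, quasi-Fuchsian surfaces}
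\subjclass[2010]{57M05, 57M10, 57M27}

\maketitle

%===================================================
\section{Introduction}

Let $N$ be a compact, connected, orientable, aspherical 3-manifold whose boundary is a possibly empty union of tori. For $\phi\in H^1(N;\Z)$ let $x_N(\phi)$ be the least value of $\sum_i\max\{-\chi(\Sigma_i),0\}$, where the $\Sigma_i$ are the components of a properly embedded surface dual to $\phi$. By Thurston \cite{Th86} this function extends to a seminorm on $H^1(N;\R)$, which is a norm if $N$ is hyperbolic. Let $k(N)$ be the dimension of the subspace on which $x_N$ vanishes, and put
\[ r(N):=k(N)/b_1(N),\]
with $r(N):=0$ if $b_1(N)=0$. A finite cover is \emph{subregular} if it is a composition of regular covers. Boileau and Friedl \cite{BF17} introduced the invariants
\begin{align*}
\rho(N)&:=\inf\{r(N')\mid N'\text{ is a finite subregular cover of }N\},\\
\what{\rho}(N)&:=\sup\{\rho(N')\mid N'\text{ is a finite regular cover of }N\}.
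\end{align*}
By geometrization each JSJ-component of $N$ is Seifert fibered or hyperbolic, and $N$ is a \emph{graph manifold} if all of them are Seifert fibered. Statements (1) and (2) below form the main theorem of \cite{BF17}. The last sentence is a by-product of our proof.

\begin{theorem}\label{mainthm}
Let $N$ be as above.
\begin{enumerate}
\item If $N$ is a graph manifold, then $\what{\rho}(N)=1$.
\item If $N$ has a hyperbolic JSJ-component, then $\what{\rho}(N)=0$.
\end{enumerate}
Both statements remain true if the infimum defining $\rho$ is taken over regular covers only.
\end{theorem}

The main point is (2). The proof in \cite{BF17} starts from the virtual fibering theorem of Agol, Wise and Przytycki--Wise \cite{Ag08,Wi21,PW18}. Using largeness of a hyperbolic JSJ-component and Thurston's fibered faces, it changes a fibered class into one that fails to fiber on that component only. Separability of embedded surfaces \cite{PW14} then makes this class virtually factor through a non-cyclic free group on that component, and a last, cyclic, cover has small $r$.

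Our proof constructs no cohomology class on $N$. In a cover of degree $d$ that unwraps each torus $n$ times in both directions, the tori and the Seifert fibered components account for only $O(d/n)$ dimensions of homology, so $k=O(d/n)$. We choose such covers so that one fixed closed surface in a hyperbolic component lifts to all of them. If this surface consists of $s$ triangles, then its translates span at least $d/s$ dimensions of the homology over that component. Hence $r=O(1/n)$.

Like the original proof, ours depends on Wise's theorem that cusped hyperbolic 3-manifolds are virtually special. All the other ingredients listed above disappear, including the cubulation of non-geometric manifolds in \cite{PW18}. In their place we quote the existence of a closed quasi-Fuchsian surface, due to Masters--Zhang \cite{MZ08,MZ09}, and Shepherd's version \cite{Sh23} of the virtual retractions of Haglund--Wise \cite{HW08,HW12}. Closed surfaces were used to produce homology in covers of cusped manifolds by Cooper--Long--Reid \cite{CLR97}, and virtual retractions onto immersed 2-complexes were used to produce torsion by Sun \cite{Su15} and Chu--Groves \cite{CG20}. For (1) we keep the final count of \cite{BF17} and only shorten the construction of the cover.

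\subsection*{Convention.} All 3-manifolds satisfy the hypotheses of the opening sentence, except that full preimages under covering maps may be disconnected. A \emph{piece} of $N$ is a component of $N$ cut along its JSJ-tori. From now on homology and cohomology have real coefficients.

%===================================================
\section{Computing $\rho$ for graph manifolds}

Since $r\leq 1$, the next theorem gives Theorem~\ref{mainthm}~(1) for either definition of~$\rho$.

\begin{theorem}\label{thm:graph}
For every graph manifold $N$ and every $\eps>0$ there is a finite regular cover $\what{N}$ of $N$ all of whose finite covers $\ol{N}$ satisfy $r(\ol{N})>1-\eps$.
\end{theorem}

We first recall three standard tools, which serve in both sections. The first is the additivity of the Thurston seminorm \cite[Proposition~3.5]{EN85}: if disjoint incompressible tori cut $N$ into components $Y_1,\dots,Y_l$, then
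\begin{equation}\label{eq:add}
x_N(\phi)=\sum_{i=1}^l x_{Y_i}(\phi|_{Y_i})\qquad\text{for all }\phi\in H^1(N).
\end{equation}

Let $X$ be a 3-manifold with non-empty incompressible boundary. We call a subgroup $\Lambda$ of $\pi_1(X)$, and the corresponding cover, \emph{$n$-characteristic} if $\Lambda$ is normal of finite index and $\Lambda\cap\pi_1(T)=n\pi_1(T)$ for every boundary torus $T$. A normal subgroup whose index divides $n$ contains all $n$-th powers, so its intersection with an $n$-characteristic subgroup is again $n$-characteristic. The second tool is due to Hamilton \cite[Lemmas~5 and~6]{Ha01}; see \cite[Lemmas~3.3 and~3.5]{WZ10} for this formulation.

\begin{lemma}\label{lem:hamilton}
\mbox{}
\begin{enumerate}
\item For each Seifert fibered manifold $X$ with non-empty incompressible boundary there is an integer $\mu_X\geq 1$ such that $X$ has an $n$-characteristic cover for every positive multiple $n$ of $\mu_X$.
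\item Given finitely many cusped hyperbolic 3-manifolds, every positive integer has a positive multiple $K$ such that each of them has a $K$-characteristic cover.
\end{enumerate}
\end{lemma}

The third tool goes back to Hempel \cite{He87}. We recall the argument from \cite{WZ10}.

\begin{lemma}\label{lem:glue}
Suppose that $N$ has at least one JSJ-torus and that, for some $n$, every piece $X$ is given an $n$-characteristic cover $X'$. Then $N$ has a finite regular cover that restricts over each $X$ to a disjoint union of copies of $X'$.
\end{lemma}

\begin{proof}
The groups $\pi_1(X)/\pi_1(X')$ and $\pi_1(T)/n\pi_1(T)$ form a graph of finite groups on the JSJ-graph. Its fundamental group is a quotient of $\pi_1(N)$ and has a free normal subgroup of finite index \cite[II.2.6]{Se80}. This subgroup meets the vertex groups trivially, so its preimage in $\pi_1(N)$ meets each $\pi_1(X)$ in $\pi_1(X')$.
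\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
If no piece of $N$ has a hyperbolic base orbifold, then some finite regular cover $\what{N}$ is a solid torus, $T^2\times I$ or a torus bundle. So is every finite cover of $\what{N}$. These manifolds have $b_1\geq 1$ and vanishing Thurston seminorm, so they have $r=1$.

Otherwise fix an integer $g>1/\eps$. Every piece $X$ has a finite regular cover that is either a circle bundle over an orientable surface of genus at least $g$, if the base orbifold is hyperbolic, or else $T^2\times I$. Both descriptions pass to finite covers. If $N$ has no JSJ-torus, let $\what{N}$ be this cover. If it has one, let $n$ be a common multiple of the degrees of these covers and of the numbers $\mu_X$. Intersect the corresponding subgroups with $n$-characteristic ones, and let $\what{N}$ be given by Lemma~\ref{lem:glue}.

Let $\ol{N}$ be a finite cover of $\what{N}$. The preimages of the JSJ-tori of $N$ cut it into copies of $T^2\times I$ and circle bundles $Y_1,\dots,Y_v$ over surfaces of genus at least $g$, with $v\geq 1$. A class on $Y_i$ that vanishes on the fiber comes from the base. It is thus a combination of classes dual to vertical tori and annuli, and has seminorm zero. By \eqref{eq:add} it follows that $k(\ol{N})\geq b_1(\ol{N})-v$. The base of $Y_i$ also provides $2g$ independent classes in $H^1(Y_i)$ that vanish on $\partial Y_i$. They extend by zero to $\ol{N}$, so $b_1(\ol{N})\geq 2gv$. Therefore $1-r(\ol{N})\leq 1/(2g)<\eps$.
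\end{proof}

%===================================================
\section{Computing $\rho$ for non-graph manifolds}

If $N$ has a hyperbolic piece, then so does each of its finite covers. Applied to these covers, the next theorem gives Theorem~\ref{mainthm}~(2) for either definition of $\rho$.

\begin{theorem}\label{thm:nongraph}
If $N$ has a hyperbolic piece, then for every $\eps>0$ there is a finite regular cover $\wti{N}$ of $N$ with $r(\wti{N})<\eps$.
\end{theorem}

We compare the Betti numbers of characteristic covers of the two kinds of pieces. For Seifert fibered pieces they are small relative to the degree.

\begin{lemma}\label{lem:seifert}
Let $X$ be Seifert fibered with non-empty incompressible boundary, and let $\pi_1(X)$ be generated by $e$ elements. Every $n$-characteristic cover $X'$ of degree $d$ satisfies $b_1(X')\leq (e+1)d/n$.
\end{lemma}

\begin{proof}
A regular fiber $f$ generates a normal subgroup of $\pi_1(X)$. It is primitive in a boundary torus, so $\pi_1(X')\cap\langle f\rangle=\langle f^n\rangle$. Hence $\pi_1(X')/\langle f^n\rangle$ has index $d/n$ in $\pi_1(X)/\langle f\rangle$, and by Schreier's bound it is generated by $ed/n$ elements. Thus $b_1(X')\leq ed/n+1\leq(e+1)d/n$.
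\end{proof}

Now let $H$ be a cusped hyperbolic 3-manifold. Write $G=\pi_1(H)$, and let $P_1,\dots,P_m$ be the subgroups given by the boundary tori. We quote two results.
\begin{enumerate}
\item[(A)] The group $G$ contains a quasi-Fuchsian closed orientable surface group $P_0$ \cite{MZ08,MZ09}; see also \cite{BC15}. In particular $P_0$ is convex cocompact and contains no parabolic element.
\item[(B)] Let $\Gamma$ be the fundamental group of a compact, non-positively curved, virtually special cube complex. Let $Q_0,\dots,Q_m$ be subgroups, each acting cocompactly on a convex subcomplex of the universal cover, such that $Q_i$ meets all conjugates of $Q_j$ trivially for $i\neq j$. Then there are a finite-index normal subgroup $\dot{\Gamma}$ and homomorphisms $\sigma_i\colon\dot{\Gamma}\to Q_i$ such that $\sigma_i$ is the identity on $Q_i\cap\dot{\Gamma}$ and is trivial on $\gamma Q_j\gamma^{-1}\cap\dot{\Gamma}$ for all $\gamma\in\Gamma$ and $j\neq i$ \cite[Theorem~1.6]{Sh23}.
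\end{enumerate}
Statement (B) applies to $G$ and $P_0,\dots,P_m$. Indeed, $G$ is the fundamental group of such a cube complex by Wise \cite[Theorem~17.14]{Wi21}; see also \cite[Theorem~1.4]{CF19}. The intersection condition holds because distinct maximal parabolic subgroups meet trivially and $P_0$ has no parabolics. Finally, $G$ is hyperbolic relative to $P_1,\dots,P_m$, and each of $P_0,\dots,P_m$ is relatively quasiconvex and meets every maximal parabolic subgroup either trivially or in the whole of it. Any such subgroup acts cocompactly on a convex subcomplex \cite[Theorem~1.1]{SW15}.

\begin{proposition}\label{prop:hyperbolic}
Let finitely many cusped hyperbolic 3-manifolds and an integer $\mu\geq 1$ be given. There are a positive multiple $K$ of $\mu$ and an integer $s\geq 1$ with the following property. For every prime $p>K$, each of the given manifolds $H$ has a $Kp$-characteristic cover $H_p$ with
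\[ b_1(H_p)\geq \tfrac{1}{s}\deg(H_p\to H).\]
\end{proposition}

\begin{proof}
For each $H$ let $\dot{G}$ and $\sigma_i\colon\dot{G}\to P_i$, $i=0,\dots,m$, be given by (A) and~(B). Choose $K$ as in Lemma~\ref{lem:hamilton}~(2), divisible by $\mu$ and by all the indices $[G:\dot{G}]$. It now suffices to find $s$ for one $H$ at a time.

\emph{The covers.} Intersecting $\dot{G}$ with a $K$-characteristic subgroup, we obtain a $K$-characteristic subgroup $G'$ of $G$ that lies in $\dot{G}$. Put $S=P_0\cap G'$. Let $G_p$ be the subgroup generated by the commutators and the $p$-th powers of elements of $G'$, together with all $G$-conjugates of $S$. It is normal in $G$, and it has finite index because $G'/G_p$ is a finitely generated abelian group killed by $p$. Let $H_p$ be the corresponding cover and $d$ its degree.

Let $i\geq 1$. Since $G'\cap P_i=KP_i$, the group $G_p$ contains $KpP_i$. Conversely, $\sigma_i$ has abelian target and kills all conjugates of $S$, so $\sigma_i(G_p)\subset pP_i$. An element $a\in G_p\cap P_i$ equals $\sigma_i(a)$, and therefore lies in $pP_i\cap KP_i=KpP_i$. Thus $H_p$ is $Kp$-characteristic.

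\emph{A small cycle.} As $H$ has non-empty boundary, it is homotopy equivalent to a finite 2-dimensional simplicial complex $Z$. Realize the inclusion $S\to G$ by a simplicial map $\Sigma\to Z$, where $\Sigma$ is a triangulated closed oriented surface. Let $s$ be the number of triangles of $\Sigma$. It does not depend on $p$.

Since $S\subset G_p$, the map lifts to the cover $Z_p\simeq H_p$ of $Z$. The fundamental cycle of $\Sigma$ is sent to a 2-cycle $z$ of $Z_p$ that involves at most $s$ triangles. The homomorphism $\sigma_0|_{G_p}$ is induced by a map from $Z_p$ to the closed surface $\Sigma_0$ with fundamental group $P_0$. The composition $\Sigma\to Z_p\to\Sigma_0$ induces the finite-index inclusion $S\to P_0$, so it has non-zero degree. Hence $z\neq 0$.

\emph{Its translates.} Among the translates of $z$ under the deck group, choose a basis $z_1,\dots,z_b$ of their span. A triangle that occurs in $z$ has $d$ distinct translates. Each of them occurs in a translate of $z$, and hence in some $z_i$. So $bs\geq d$. As $Z_p$ has no 3-simplices, the cycles $z_i$ are independent in $H_2(Z_p)$. Finally $\chi(H_p)=0$ gives
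\[ b_1(H_p)=1+b_2(H_p)>b\geq d/s.\qedhere\]
\end{proof}

The count $bs\geq d$ is the familiar uncertainty inequality for finite groups, see e.g.\ \cite{Me92}. It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:nongraph}]
If $N$ is hyperbolic, then $r(N)=0$. So assume that $N$ has $j\geq 1$ JSJ-tori. Let $\mu$ be the product of the numbers $\mu_X$ of the Seifert fibered pieces, and let $K$ and $s$ be given by Proposition~\ref{prop:hyperbolic} for the hyperbolic pieces. For a prime $p>K$ put $n=Kp$. Give each hyperbolic piece $H$ the cover $H_p$, and each Seifert fibered piece any $n$-characteristic cover. Lemma~\ref{lem:glue} yields a finite regular cover $\wti{N}$ of $N$, say of degree $d$.

The preimage of the JSJ-tori consists of $t=jd/n^2$ tori. Cut $\wti{N}$ along them, and write $\wti{X}$ for the part lying over the piece $X$. Summing the estimates of Proposition~\ref{prop:hyperbolic} and Lemma~\ref{lem:seifert} over components, we get
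\[ \sum_{X\text{ hyperbolic}}b_1(\wti{X})\geq \frac{d}{s}
\qquad\text{and}\qquad
\sum_{X\text{ Seifert}}b_1(\wti{X})\leq \frac{Cd}{n},\]
where $C$ depends only on $N$. The Mayer--Vietoris sequence reads
\[ \R^{t}\to H^1(\wti{N})\to\bigoplus_X H^1(\wti{X})\to\R^{2t}.\]
It shows that $b_1(\wti{N})\geq d/s-2t$. The Thurston seminorm of a hyperbolic manifold is a norm, so by \eqref{eq:add} a class of seminorm zero restricts to zero on $\wti{X}$ for every hyperbolic $X$. The same sequence therefore gives $k(\wti{N})\leq t+Cd/n$. For large $p$ we conclude that
\[ r(\wti{N})\leq\frac{j/n^2+C/n}{1/s-2j/n^2}.\]
The numbers $j$, $C$ and $s$ are independent of $p$, so the right-hand side tends to zero as $p\to\infty$.
\end{proof}

%===================================================
\end{document}
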